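\documentclass[10pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\iso}{Iso}
\DeclareMathOperator{\se}{se}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

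\begin{document}

\title[Prescribed isometries and duality]{Prescribing the groups of isometries of a Banach space and of its dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the pairs of groups which occur as the groups of surjective isometries of a Banach space and of its dual. In the real case, a pair $G\subset H$ occurs if and only if $G$ contains an involution which is central in $H$. The complex case is analogous. In particular, there is a space with only trivial isometries whose dual is separable and has exactly the group of isometries of $\ell_2$. We also characterize the topological groups of isometries of Banach spaces, and we give examples concerning numerical index and higher duals.
\end{abstract}

\maketitle

\section{Introduction}

Our Banach spaces are non-zero and their scalar field $\K$ is $\R$ or $\C$. We write $\T$ for the group of scalars of modulus one. The group of surjective linear isometries of $X$ is denoted by $\iso(X)$, and it carries the strong operator topology unless we say otherwise. The operators $t\,\Id$ with $t\in\T$ are the \emph{trivial} isometries.

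The map $T\longmapsto (T^*)^{-1}$ identifies $\iso(X)$ with the subgroup of $w^*$-continuous elements of $\iso(X^*)$. Thus every Banach space gives rise to a pair formed by a group and a subgroup. The purpose of this paper is to decide which pairs arise in this way.

The two groups coincide when $X$ is a strongly unique predual, for instance when it has the Radon-Nikod\'ym property (see G.~Godefroy's survey \cite{Godefroy}). M.~Mart\'{\i}n \cite{Martin} showed that they can be very different. For every separable space $E$ he found a C-rich subspace $X(E)$ of $C[0,1]$ whose dual has $E^*$ as an $L$-summand. In the real case, $\iso(X(\ell_2))$ has no non-trivial uniformly continuous one-parameter subgroup, whereas $\iso(X(\ell_2)^*)$ contains $\iso(\ell_2)$. The strongest later result we know of is due to P.~Koszmider, M.~Mart\'{\i}n and J.~Mer\'{\i} \cite{KMM}. Using compact spaces with few operators, they obtained a non-separable real space with only trivial isometries whose dual still has $E^*$ as an $L$-summand. In both constructions the dual also has a space of measures as an $L$-summand. So $\iso(X^*)$ is very large whatever $E$ is, and only a subgroup of it is prescribed.

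More is known about $\iso(X)$ alone. S.~Bellenot \cite{Bel-trivial} (for separable real spaces) and K.~Jarosz \cite{Jarosz} proved that every Banach space can be renormed to have only trivial isometries. For real spaces, V.~Ferenczi and E.~Galego \cite{FG} realized every countable group with a central involution. V.~Ferenczi and C.~Rosendal \cite{FR} realized the closed subgroups of $S_\infty$ with a central involution, and also $\{-1,1\}\times G$ for every Polish group $G$. P.~Niemiec \cite{Niemiec} showed that every complete topological group is the stabilizer of a vector in some $\iso(X)$.

There is an obvious restriction on the pairs: the trivial isometries belong to the small group and are central in the big one. Our main result (Theorem~\ref{th:main}) says that there is no other restriction, and that a single dual space serves for all the subgroups of a given group.

\begin{quote}
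{\slshape Let $H$ be a complete topological group containing $\T$ as a central subgroup. Then there is a Banach space $Z$ whose group of isometries is algebraically isomorphic to $H$, and such that every closed subgroup $G$ with $\T\subset G\subset H$ is, as a topological group, the group of isometries of a predual of $Z$. If $H$ is Polish, these preduals are separable.}
\end{quote}

This gives a complete description of the pairs of abstract groups $(\iso(X),\iso(X^*))$, and of the topological groups $\iso(X)$ (Corollaries \ref{cor:pairs} and \ref{cor:single}). For instance, every Polish group with a central involution is the group of isometries of a separable real Banach space.

Section~2 contains our tool, the strongly exposed points, and a representation of groups adapted to it. The construction is carried out in Section~3. In Section~4 we present three examples. The first is a space with trivial isometries and separable dual such that $\iso(X^*)$ is exactly $\iso(\ell_2)$. The second shows that the C-rich spaces of \cite{Martin} can be chosen with only trivial isometries. The third shows that the first non-trivial isometries may appear in the dual of any given order.

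Some notation is in order. We write $B_X$, $S_X$ and $L(X)$ for the closed unit ball, the unit sphere and the algebra of bounded operators of $X$, and $X^{(k)}$ for its $k$-th dual. For $\A\subset L(X)$, $\A'$ is the commutant of $\A$. A \emph{predual} of $Z$ is a closed subspace $X$ of $Z^*$ such that the canonical map $Z\longrightarrow X^*$ is a surjective isometry. Topological groups are Hausdorff, and \emph{complete} refers to the two-sided uniformity. Polish groups and locally compact groups are complete, and a complete subgroup of a topological group is closed \cite{AT}. The group $\iso(X)$ is always complete, since for a Cauchy net $(T_\gamma)$ both $(T_\gamma)$ and $(T_\gamma^{-1})$ converge pointwise. When we say that a topological group contains $\T$, it is understood that it induces the usual topology on $\T$.

\section{The tool: strongly exposed points and isometries}

A point $x\in S_E$ is \emph{strongly exposed} by a non-zero $g\in E^*$ if every sequence $(x_n)$ in $B_E$ with $\re g(x_n)\to\|g\|$ converges to $x$. We write $\se(E)$ for the set of these points, and we call $E$ \emph{se-generated} if $\se(E)$ spans a dense subspace. Spaces with the Radon-Nikod\'ym property, in particular reflexive spaces and separable duals, are se-generated \cite{Phelps}.

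For a Banach space $Z$, let $D(Z)$ be the set of those $\varphi\in S_{Z^*}$ which are strongly exposed by an element of $Z$. This set does not refer to any predual of $Z$, and
$$
T^*(D(Z))=D(Z)\qquad \big(T\in\iso(Z)\big).
$$
It can be computed with the following standard lemma.

\begin{lemma}\label{lem:norming}
Let $\Lambda\subset B_{Z^*}$ satisfy $\|w\|=\sup_{\lambda\in\Lambda}\re\lambda(w)$ for every $w\in Z$, and let $z\in Z$ be non-zero. If every sequence $(\lambda_n)$ in $\Lambda$ with $\re\lambda_n(z)\to\|z\|$ converges to $\varphi$, then $\varphi$ is strongly exposed by $z$.
\end{lemma}

\begin{proof}
Assume $\|z\|=1$. Given $\eps>0$, there is $\delta>0$ such that $\|\lambda-\varphi\|\leq\eps$ whenever $\lambda\in\Lambda$ and $\re\lambda(z)>1-\delta$. If $\psi\in\conv\Lambda$ and $\re\psi(z)>1-\eps\delta$, then the remaining elements of $\Lambda$ have total weight less than $\eps$ in $\psi$, so $\|\psi-\varphi\|\leq3\eps$. The same implication holds for $\psi\in B_{Z^*}$, because $\conv\Lambda$ is $w^*$-dense in $B_{Z^*}$ and closed balls are $w^*$-closed.
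\end{proof}

The next facts are essentially known; for (a), see \cite{Godefroy}.

\begin{prop}\label{prop:se}
Let $E$ be se-generated.
\begin{enumerate}
\item[(a)] Every element of $\iso(E^*)$ is the adjoint of an element of $\iso(E)$.
\item[(b)] If $E$ is reflexive, $T\longmapsto(T^*)^{-1}$ is a homeomorphism from $\iso(E)$ onto $\iso(E^*)$.
\item[(c)] $E\oplus_2E$ is se-generated and $\se(E\oplus_2E)$ is connected.
\end{enumerate}
\end{prop}

\begin{proof}
(a). Lemma~\ref{lem:norming} with $\Lambda=B_E$ gives $\se(E)\subset D(E^*)$, and the reverse inclusion is immediate. Hence $T^*(E)=E$ for every $T\in\iso(E^*)$.

(b). A net in $B_E$ which converges weakly to a point of $\se(E)$ converges in norm. So the weak and the strong operator topologies agree on $\iso(E)$, and likewise on $\iso(E^*)$. Taking adjoints is a homeomorphism for the weak operator topologies.

(c). We claim that
$$
\se(E\oplus_2E)=\{(ax,by)\ :\ x,y\in\se(E),\ a,b\geq0,\ a^2+b^2=1\}.
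$$
Let $g,g'\in S_{E^*}$ strongly expose $x$ and $y$. If $(x_n,y_n)$ is in the unit ball and $\re(ag(x_n)+bg'(y_n))\to1$, then $(\|x_n\|,\|y_n\|)\to(a,b)$, and it follows that $(x_n,y_n)\to(ax,by)$. Conversely, if $(v,w)$ is strongly exposed by $(g,g')$ and $v\neq0$, then the sequences $(\|v\|x_n,w)$ with $x_n\in B_E$ show that $g$ strongly exposes $v/\|v\|$. The same applies to $w$, and the claim is proved. Now $(ax,by)$ lies on an arc of $\se(E\oplus_2E)$ from $(x,0)$ to $(0,y)$, and there is such an arc for all $x,y\in\se(E)$. This gives (c).
\end{proof}

We now represent groups on se-generated spaces in such a way that closed subgroups become commutants. The proof adapts two classical devices, S.~Teleman's representation on uniformly continuous functions \cite{Teleman} and the Arens-Eells space \cite{AE}.

\begin{prop}\label{prop:rep}
Let $H$ be a complete topological group containing $\T$ as a central subgroup, and let $\kappa$ be an infinite cardinal not smaller than the weight of $H$. Then $H$ can be identified, as a topological group, with a closed subgroup of $\iso(E)$ for an se-generated space $E$ of density at most $\kappa$, in such a way that
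\begin{enumerate}
\item[(i)] each $t\in\T$ corresponds to $t\,\Id$;
\item[(ii)] each closed subgroup $G$ with $\T\subset G\subset H$ equals $H\cap\A'$ for some $\A\subset L(E)$.
\end{enumerate}
If $H$ is locally compact, $E$ can be taken to be a Hilbert space.
\end{prop}

\begin{proof}
Fix a base of at most $\kappa$ open neighbourhoods $W$ of $1\in H$ satisfying $W\cap\T\subset\{t:\re t>0\}$. In the locally compact case, take them relatively compact. For each $W$ there is a continuous right-invariant pseudometric $d$ on $H$ with $\{h:d(h,1)<1\}\subset W$ (see \cite[\S3.3]{AT}). Put
$$
f_W(h)=\int_\T t\,\max\{0,1-d(th,1)\}\,dt\qquad(h\in H),
$$
where $dt$ is the Haar probability of $\T$. Let $H$ act on functions by $(k\cdot f)(h)=f(k^{-1}h)$. Then $f_W$ is continuous, it vanishes outside $\T W$, and
$$
\re f_W(1)>0,\qquad t\cdot f_W=tf_W\ \ (t\in\T),\qquad \|k\cdot f_W-f_W\|_\infty\leq d(k^{-1},1).
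$$
In general, let $V$ be the closed span in $\ell_\infty(H)$ of all the functions $k\cdot f_W$. In the locally compact case, use left Haar measure and take instead
$$
V=\{f\in L_2(H)\ :\ t\cdot f=tf\text{ for every }t\in\T\}.
$$
In either case $V$ has density at most $\kappa$, $H$ acts continuously on $V$ by isometries, and $\T$ acts by scalars.

Let $m_W=f_W/\|f_W\|\in S_V$. If $k\notin\T WW^{-1}$, then $k\cdot m_W$ and $m_W$ are disjointly supported, so
\begin{equation}\label{eq:far}
\|k\cdot m_W-m_W\|\geq1\qquad(k\notin\T WW^{-1}).
\end{equation}
Suppose that a net $(k_\gamma)$ in $H$ tends to $\Id$ in $\iso(V)$. By \eqref{eq:far} and the compactness of $\T$, each of its subnets has a cluster point $t\in\T$. This $t$ acts as the identity, so $t=1$. Therefore $k_\gamma\to1$, and $H$ is topologically embedded in $\iso(V)$.

Next let $G$ be as in (ii) and $k\notin G$. Choose $W$ with $WW^{-1}\cap Gk=\emptyset$. Then $\T WW^{-1}\cap Gk=\emptyset$, and \eqref{eq:far} applied to $g^{-1}k$, $g\in G$, gives
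\begin{equation}\label{eq:sep}
\dist(k\cdot m_W,\,G\cdot m_W)\geq1.
\end{equation}

If $H$ is locally compact, we take $E=V$ and let $\A$ consist of the multiplications by the bounded continuous functions $\psi$ on $H$ with $\psi(gh)=\psi(h)$ for $g\in G$, $h\in H$. These operators commute with $G$. If $k^{-1}$ commutes with the multiplication by $\psi$, then $(\psi(k\,\cdot)-\psi)f_W=0$, and so $\psi(k)=\psi(1)$ by continuity. By \eqref{eq:sep}, when $k\notin G$ this fails for $\psi(h)=\dist(h\cdot m_W,G\cdot m_W)$ and a suitable $W$. Thus $G=H\cap\A'$.

In the general case, let $L$ be the space of Lipschitz functions $f:S_V\longrightarrow\K$ with $f(tm)=tf(m)$ for $t\in\T$ and $m\in S_V$, normed by $\max\{\|f\|_\infty,\frac14\Lip(f)\}$. Let $E$ be the closed span in $L^*$ of the evaluations $\delta_m$, $m\in S_V$. Since $B_{V^*}$ restricts into $B_L$,
$$
\|m-m'\|\leq\|\delta_m-\delta_{m'}\|\leq4\|m-m'\|,\qquad\delta_{tm}=t\delta_m.
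$$
Hence $E$ has density at most $\kappa$, and $k\delta_m=\delta_{k\cdot m}$ defines a topological embedding of $H$ into $\iso(E)$ which satisfies (i). Its range is closed because $H$ is complete.

Given $m\in S_V$, take $\varphi\in S_{V^*}$ with $\varphi(m)=1$ and define
$$
f(m')=\varphi(m')\big(1-\tfrac12\dist(m',\T m)\big)\qquad(m'\in S_V).
$$
Then $f\in L$, $\|f\|=f(m)=1$ and $\Lip(f)\leq3/2$. We apply Lemma~\ref{lem:norming} to the set $\Lambda$ of all the evaluations and all the functionals $t(\delta_{m'}-\delta_{m''})/(4\|m'-m''\|)$, $t\in\T$. The latter have modulus at most $3/8$ at $f$. Also, $\re f(m_n)\to1$ implies $\dist(m_n,\T m)\to0$ and $\varphi(m_n)\to1$, that is, $m_n\to m$. So $f$ strongly exposes $\delta_m$, and $E$ is se-generated.

Finally, for $m\in S_V$ the function $\psi_m=\dist(\cdot,G\cdot m)$ is bounded, Lipschitz and $G$-invariant on $S_V$. Multiplication by $\psi_m$ is bounded on $L$, and its adjoint restricts to an operator $A_m\in L(E)$ with $A_m\delta_{m'}=\psi_m(m')\delta_{m'}$. An element $k\in H$ commutes with $A_m$ if and only if $\psi_m$ is $k$-invariant. By \eqref{eq:sep}, this happens for every $m$ exactly when $k\in G$.
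\end{proof}

\section{The construction}

We will renorm an $\ell_1$-sum of copies of $E^*$ so that its only isometries are the diagonal ones coming from $H$, while keeping enough of the $\ell_1$ structure to have many preduals. The seminorm $s$ below is a vector-valued relative of the norms on $c_0$ defined by graphs in \cite{FG,FR}. The preduals are modelled on the hyperplanes of $c$ which are preduals of $\ell_1$ (see \cite{CMP}).

\begin{theorem}\label{th:construction}
Let $E$ be se-generated, let $\kappa$ be an infinite cardinal not smaller than the density of $E$, and let $H$ be a closed subgroup of $\iso(E)$ containing the trivial isometries. Then there are a Banach space $Z$ isomorphic to $\ell_1(\kappa,E^*)$ and a group isomorphism $\rho:H\longrightarrow\iso(Z)$ with the following property. For every $\A\subset L(E)$ there are a predual $X$ of $Z$ isomorphic to $c_0(\kappa,E)$ and a topological group isomorphism $\alpha:H\cap\A'\longrightarrow\iso(X)$ such that
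$$
\alpha(t\,\Id)=t\,\Id\quad(t\in\T),\qquad\rho(g)=(\alpha(g)^*)^{-1}\quad(g\in H\cap\A').
$$
Moreover, $\alpha$ and $\rho$ are homeomorphisms for the norm topologies. If $E$ is reflexive, $\rho$ is also a homeomorphism for the strong operator topologies.
\end{theorem}

\begin{proof}
Replacing $E$ by $E\oplus_2E$ and each operator $A$ by $A\oplus A$, we may assume that $\se(E)$ is connected (Proposition~\ref{prop:se}.c). Let $I$ be the well-ordered set of ordinals smaller than $\kappa$, and let $(y_i)_{i\in I}$ be a dense family in $\se(E)$. In the space of finitely supported scalar families on $I$, with unit vectors $e_i$, consider
$$
\Sigma=\{5e_i\ :\ i\in I\}\cup\{4e_i+2e_j\ :\ i,j\in I,\ i<j\}.
$$
We call the elements of the first set \emph{vertices} and those of the second one \emph{edges}.

Let $Z=E^*\oplus\ell_1(I,E^*)$. For $z=(f,u)\in Z$ and $\sigma\in\Sigma$ we write $\sigma\cdot u=\sum_i\sigma(i)u_i\in E^*$, and we define
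\begin{align*}
|u|&=\sum_{i\in I}\|u_i\|, & q(u)&=\sup\Big\{\Big|\sum_{i\in F}u_i(hy_i)\Big|\ :\ F\subset I\text{ finite},\ h\in H\Big\},\\
p(z)&=2\|f\|+\|f-u_0\|, & s(u)&=\sup_{\sigma\in\Sigma}\|\sigma\cdot u\|.
\end{align*}
Note that $q(u)\leq|u|$ and $s(u)\leq6\sup_i\|u_i\|$. We endow $Z$ with the norm
$$
\|z\|=\max\{b(z),s(u)\},\qquad\text{where}\quad b(z)=|u|+p(z)+q(u).
$$
It is equivalent to $\|f\|+|u|$, so $Z^*$ is isomorphic to $E^{**}\oplus\ell_\infty(I,E^{**})$. For $x\in E$, we denote by $\sigma\otimes x$ the functional $z\longmapsto(\sigma\cdot u)(x)$, and we define $e_i\otimes x$ in the same way.

For $h\in H$, let $\rho(h)$ act as $(h^{-1})^*$ on every coordinate of $Z$. It preserves each of the seminorms above, so $\rho$ is an injective homomorphism into $\iso(Z)$. The topological assertions on $\rho$ follow from this formula and Proposition~\ref{prop:se}.b. The first three steps show that $\rho$ is onto.

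\medskip\noindent\emph{Step 1. $D(Z)=\bigcup_{\sigma\in\Sigma}\sigma\otimes\se(E)$.}

For $\sigma\in\Sigma$ and $g\in S_{E^*}$, let $z_{\sigma,g}=(0,u)$, where $u_i=g$ on the support of $\sigma$ and $u_i=0$ elsewhere. If $\sigma$ is a vertex, then $\|\sigma\cdot u\|=5$, $b(z_{\sigma,g})\leq3$, and $\|\tau\cdot u\|\leq4$ for all the other $\tau\in\Sigma$. If $\sigma$ is an edge, then $\|\sigma\cdot u\|=6$, $b(z_{\sigma,g})\leq5$, and $\|\tau\cdot u\|\leq5$ for all the other $\tau\in\Sigma$. In both cases $(\sigma\otimes x)(z_{\sigma,g})=\|z_{\sigma,g}\|\,g(x)$, and hence
\begin{equation}\label{eq:isom}
\|\sigma\otimes x\|=\|x\|\qquad(\sigma\in\Sigma,\ x\in E).
\end{equation}
The set
$$
\Lambda=\{\varphi\in Z^*\ :\ |\varphi|\leq b\}\cup\bigcup_{\tau\in\Sigma}\tau\otimes B_E
$$
is norming in the sense of Lemma~\ref{lem:norming}. By the above estimates, a sequence in $\Lambda$ with $\re\lambda_n(z_{\sigma,g})\to\|z_{\sigma,g}\|$ is eventually of the form $\sigma\otimes x_n$, with $x_n\in B_E$ and $\re g(x_n)\to1$. Thus, if $g$ strongly exposes $x$, then $\sigma\otimes x\in D(Z)$.

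Conversely, let $\varphi\in D(Z)$ be strongly exposed by $z=(f,u)\in S_Z$. Suppose that $b(z)=1$. Given $\eps>0$, choose $i\in I$ with $\|u_i\|<\eps/4$ and put $w=z_{5e_i,g}$ for some $g\in S_{E^*}$, so $\|w\|=5$. As $p$ and $q$ are convex,
$$
b(z+\eps w)+b(z-\eps w)\geq2b(z)+2\eps-4\|u_i\|\geq2+\eps.
$$
Take $\varphi_\pm\in B_{Z^*}$ with $\varphi_\pm(z\pm\eps w)=\|z\pm\eps w\|$. Then $\re\varphi_\pm(z)\geq1-10\eps$ and $\re(\varphi_+-\varphi_-)(w)\geq1$, so $\|\varphi_+-\varphi_-\|\geq1/5$. Letting $\eps\to0$, we contradict the fact that $z$ strongly exposes $\varphi$.

Therefore $s(u)=1$, and there are $\sigma_n\in\Sigma$ and $x_n\in S_E$ with $\re(\sigma_n\otimes x_n)(z)\to1$. Hence $\sigma_n\otimes x_n\to\varphi$. Distinct elements of $\Sigma$ have distinct supports, and their non-zero entries are at least $2$. So the sets $\sigma\otimes S_E$ are at mutual distances bounded away from zero. It follows that $(\sigma_n)$ is eventually equal to some $\sigma$, and that $\varphi=\sigma\otimes x$ with $x\in S_E$. By \eqref{eq:isom}, $x$ is strongly exposed by $\sigma\cdot u$.

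\medskip\noindent\emph{Step 2. For every $T\in\iso(Z)$ there is $S\in\iso(E)$ such that $T^*(e_i\otimes x)=e_i\otimes Sx$ for all $i\in I$ and $x\in E$.}

The sets $\sigma\otimes\se(E)$ are connected and uniformly separated, so they are the connected components of $D(Z)$. Hence $T^*$ permutes them, and also their closed spans $\sigma\otimes E$. The sum of three of these subspaces is direct if and only if the corresponding elements of $\Sigma$ are linearly independent. So the induced permutation of $\Sigma$ preserves the linearly dependent triples.

Any two elements of $\Sigma$ are independent. Thus, in a dependent triple, an index which belongs to one support belongs to at least two. This leaves only the triples $\{5e_i,5e_j,4e_i+2e_j\}$ and the triangles $\{4e_i+2e_j,\,4e_j+2e_k,\,4e_i+2e_k\}$ with $i<j<k$. Triangles are independent, their determinant being $48$. Consequently, a vertex belongs to infinitely many dependent triples, and an edge to exactly one.

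So there is a permutation $\pi$ of $I$ such that the vertex at $i$ goes to the vertex at $\pi(i)$, and the edge on $\{i,j\}$ goes to the edge on $\{\pi(i),\pi(j)\}$. By \eqref{eq:isom}, $T^*(e_i\otimes x)=e_{\pi(i)}\otimes S_ix$ with $S_i\in\iso(E)$. For $i<j$ and $x\in S_E$, the functional
$$
4e_{\pi(i)}\otimes S_ix+2e_{\pi(j)}\otimes S_jx
$$
belongs to the subspace of the edge on $\{\pi(i),\pi(j)\}$. In that subspace, the coordinate with the smaller index is twice the other one. Comparing norms we get $\pi(i)<\pi(j)$, and then $S_ix=S_jx$. An increasing permutation of a well-ordered set is the identity, and the step is proved.

\medskip\noindent\emph{Step 3. With $T$ and $S$ as above, $S\in H$ and $T=\rho(S^{-1})$.}

By Step~2,
$$
T(f,u)=(Rf+Mu,\,S^*u)
$$
for some bounded operators $R$ and $M$, where $S^*u=(S^*u_i)_{i\in I}$. Since $T^{-1}$ has the same form, $R$ is bijective.

Call $u$ \emph{flat} if it is finitely supported and $6\max_i\|u_i\|\leq|u|$. In this case $\|(f,u)\|=b(f,u)$ for every $f$, and $S^*u$ is flat too, with $|S^*u|=|u|$. So, for flat $u$ and all $f\in E^*$,
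\begin{equation}\label{eq:flat}
2\|Rf+Mu\|+\|Rf+Mu-S^*u_0\|+q(S^*u)=2\|f\|+\|f-u_0\|+q(u).
\end{equation}
For any $v\in E^*$, the function $f\longmapsto2\|f\|+\|f-v\|$ has minimum $\|v\|$ and attains it only at $f=0$. Minimizing both sides of \eqref{eq:flat} in $f$, we obtain
\begin{equation}\label{eq:q}
Mu=0\qquad\text{and}\qquad q(S^*u)=q(u)\qquad(u\text{ flat}).
\end{equation}
Every finitely supported $u$ is a difference $(u+w)-w$ of flat families: let $w$ consist of six entries of norm $\max_i\|u_i\|$, placed outside the support of $u$. Hence $M=0$. Now \eqref{eq:flat} with $u=0$ shows that $\|Rf\|=\|f\|$. Taking $u$ equal to $f$ at six indices, one of them being $0$, and equal to zero elsewhere, we then get $Rf=S^*f$.

It remains to see that $S\in H$. Let $F\subset I$ be finite with $n\geq6$ elements. For $i\in F$ choose $u_i\in S_{E^*}$ strongly exposing $Sy_i$, and put $u_i=0$ for $i\notin F$. Then $u$ is flat and $q(S^*u)=n$, so $q(u)=n$ by \eqref{eq:q}. As $H$ contains the trivial isometries, there is a sequence $(h_m)$ in $H$ with $\re\sum_{i\in F}u_i(h_my_i)\to n$. This forces $h_my_i\to Sy_i$ for every $i\in F$. Since the $y_i$ span a dense subspace, $S$ lies in the closure of $H$, which is $H$.

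\medskip\noindent\emph{Step 4. The preduals.}

Let $\A\subset L(E)$. Without changing $\A'$, we may suppose that $\A$ is non-empty and that $\|A\|\leq1/3$ for $A\in\A$. Bounded subsets of $L(E)$ have weight at most $\kappa$ in the strong operator topology, so we may also suppose that $\A$ has at most $\kappa$ elements. Let $(A_i)_{i\in I}$ list each of them infinitely many times. We define $X$ as the range of the isomorphic embedding
$$
\Phi:E\oplus c_0(I,E)\longrightarrow Z^*,\qquad\Phi(x,c)=\big(x,(c_i+A_ix)_{i\in I}\big),
$$
with the norm inherited from $Z^*$. We have
$$
\Phi(x,c)(f,u)=\Big(f+\sum_iA_i^*u_i\Big)(x)+\sum_iu_i(c_i),
$$
and $(f,u)\longmapsto(f+\sum_iA_i^*u_i,u)$ is an automorphism of $Z$. Therefore the canonical map $Z\longrightarrow X^*$ is an isomorphism. By the bipolar theorem, it is isometric provided that the norm of $Z$ is $\sigma(Z,X)$-lower semicontinuous.

For $i\in I$ and finite $F\subset I$, the maps $z\longmapsto u_i$ and
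$$
z\longmapsto f_F=f+\sum_{i\notin F}A_i^*u_i
$$
are continuous from $\sigma(Z,X)$ to the $w^*$-topology of $E^*$. So $q$, $s$ and the seminorms
$$
N_F(z)=\sum_{i\in F}\|u_i\|+2\|f_F\|+\|f_F-u_0\|
$$
are lower semicontinuous. Since $3\|f_F-f\|\leq\sum_{i\notin F}\|u_i\|$, we have $N_F(z)\leq|u|+p(z)$, and $N_F(z)$ tends to $|u|+p(z)$ as $F$ increases. Thus $|u|+p(z)=\sup_FN_F(z)$ is lower semicontinuous as well, and $X$ is a predual of $Z$.

\medskip\noindent\emph{Step 5. The isometries of $X$.}

The elements of $\iso(X)$ are the restrictions to $X$ of the operators $T^*$ such that $T\in\iso(Z)$ and $T^*(X)=X$. By Step~3, $T=\rho(h^{-1})$ for some $h\in H$, and then
$$
T^*\Phi(x,c)=\big(hx,(hc_i+hA_ix)_{i\in I}\big).
$$
This belongs to $X$ if and only if $\big((hA_i-A_ih)x\big)_{i\in I}\in c_0(I,E)$. As every element of $\A$ is repeated infinitely often, this holds for all $x$ exactly when $h\in\A'$. Therefore $\iso(X)$ consists of the operators $\alpha(g)$, $g\in H\cap\A'$, given by
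$$
\alpha(g)\Phi(x,c)=\Phi\big(gx,(gc_i)_{i\in I}\big).
$$
All the assertions on $\alpha$ follow from this formula.
\end{proof}

Proposition~\ref{prop:rep} and Theorem~\ref{th:construction} together give the main result.

\begin{theorem}\label{th:main}
Let $H$ be a complete topological group containing $\T$ as a central subgroup, and let $\kappa$ be an infinite cardinal not smaller than its weight. Then there are a Banach space $Z$ over $\K$ and a group isomorphism $\rho:H\longrightarrow\iso(Z)$ with the following property. For every closed subgroup $G$ with $\T\subset G\subset H$, there are a predual $X$ of $Z$ of density $\kappa$ and a topological group isomorphism $\alpha:G\longrightarrow\iso(X)$ such that
$$
\alpha(t)=t\,\Id\quad(t\in\T),\qquad\rho(g)=(\alpha(g)^*)^{-1}\quad(g\in G).
$$
If $H$ is locally compact, one can also arrange that $Z$ has density $\kappa$ and that $\rho$ is a homeomorphism.
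\end{theorem}

\begin{corollary}\label{cor:pairs}
Let $H$ be a group and $G$ a subgroup of $H$. The following are equivalent.
\begin{enumerate}
\item[$(i)$] There are a Banach space $X$ over $\K$ and an isomorphism of $H$ onto $\iso(X^*)$ which carries $G$ onto the canonical copy of $\iso(X)$.
\item[$(ii)$] $G$ contains a subgroup which is isomorphic to $\T$ and central in $H$.
\end{enumerate}
If this subgroup has countable index in $H$, then $X^*$ can be taken separable.
\end{corollary}

\begin{proof}
The trivial isometries show that $(i)$ implies $(ii)$. For the converse, identify the central subgroup with $\T$ and give $H$ the group topology in which $\T$ is open and has its usual topology. Then $H$ is locally compact and $G$ is open, hence closed, so Theorem~\ref{th:main} applies. If $H/\T$ is countable, then $H$ is second countable.
\end{proof}

Since $\iso(X)$ is complete, and Polish when $X$ is separable, the case $G=H$ gives the following.

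\begin{corollary}\label{cor:single}
A topological group is isomorphic to $\iso(X)$ for some Banach space (respectively, separable Banach space) $X$ over $\K$ if and only if it is complete (respectively, Polish) and contains $\T$ as a central subgroup.
\end{corollary}

\begin{remarks}$ $
\begin{enumerate}
\item[(a)] In Theorem~\ref{th:main} one cannot always ask $\rho$ to be continuous. E.~Glasner and M.~Megrelishvili \cite{GM} proved that the group $H_+[0,1]$ of increasing homeomorphisms of $[0,1]$ has no non-trivial isometric representation which is strongly continuous both on a Banach space and on its dual. So $G=H=\T\times H_+[0,1]$ is a counterexample.
\item[(b)] By Proposition~\ref{prop:se}.a, when $G\neq H$ the space $X$ cannot have the Radon-Nikod\'ym property. Its dual may nevertheless be separable, as we have seen.
\end{enumerate}
\end{remarks}

\section{The examples}

We begin with the exact form of the main examples of \cite{Martin,KMM}.

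\begin{example}\label{ex:hilbert}
{\slshape There is a real or complex space $X$, isomorphic to $c_0(\ell_2)$ and so with separable dual, which has only trivial isometries and such that $\iso(X^*)$ is isomorphic to $\iso(\ell_2)$, both for the strong operator topologies and for the norm topologies.}
\end{example}

\begin{proof}
Apply Theorem~\ref{th:construction} with $E=\ell_2$, $H=\iso(\ell_2)$ and $\A=L(\ell_2)$.
\end{proof}

In particular, the uniformly continuous one-parameter groups of isometries of $X^*$ correspond exactly to those of $\ell_2$. The choice $E=\ell_2^n$ gives a renorming of $c_0$ with only trivial isometries whose dual has precisely the group $O(n)$, or $U(n)$ in the complex case.

The spaces of \cite{Martin} have further geometric properties. A closed subspace $X$ of $C[0,1]$ is \emph{C-rich} if every non-empty open set supports positive norm-one continuous functions arbitrarily close to $X$. Such a space has numerical index one \cite[Theorem~2.4]{BKMW} and the Daugavet property \cite[Theorem~3.2]{KP}. Passing to a suitable hyperplane, we can add the triviality of the isometries to \cite[Theorem~3.3]{Martin}. This gives a separable version of the example of \cite{KMM} described in the introduction, valid for both fields.

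\begin{example}
{\slshape For every separable real or complex Banach space $E$, there is a C-rich subspace $X$ of $C[0,1]$ with only trivial isometries such that $E^*$ is an $L$-summand of $X^*$.}
\end{example}

\begin{proof}
Let $\Delta$ be the Cantor set and $\Omega=[0,1]\setminus\Delta$. As in \cite{Martin}, we regard $E$ as a subspace of $C(\Delta)$ and put $X(E)=\{f\in C[0,1]:f|_\Delta\in E\}$. Then $X(E)^*=E^*\oplus_1M(\Omega)$, where $E^*$ is the annihilator of the functions vanishing on $\Delta$ and $M(\Omega)$ is the space of measures on $\Omega$ \cite[Lemma~2.2]{KMM}. Take a dense sequence $(t_n)_{n\geq1}$ of distinct points of $\Omega$ and define
$$
\mu=\sum_{n\geq1}2^{-n}\delta_{t_n},\qquad X=\{f\in X(E)\ :\ \mu(f)=0\}.
$$
Then $X^*=E^*\oplus_1\big(M(\Omega)/\K\mu\big)$. The evaluation $\delta_t$ lies in the first summand if $t\in\Delta$ and in the second one if $t\in\Omega$. A measure on $\Omega$ vanishes on $X$ only if it is a multiple of $\mu$.

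Every non-empty open set contains open intervals in $\Omega$ of arbitrarily small $\mu$-measure, and $\dist(f,X)=|\mu(f)|$ for $f\in X(E)$. So $X$ is C-rich. Moreover, each such interval supports a non-zero element of $X$.

The set $K=\{\theta\delta_t:\theta\in\T,\ t\in[0,1]\}\subset X^*$ is $w^*$-compact and norming, so it contains the $w^*$-closure of $\ext B_{X^*}$. That closure is also norming and $\T$-invariant. It has to be all of $K$, since otherwise it would annihilate a non-zero element of $X$ supported in a small interval.

Now let $U\in\iso(X)$. Then $U^*(K)=K$, so $U^*\delta_{t_n}=\theta_n\delta_{s_n}$ with $\theta_n\in\T$ and $s_n\in[0,1]$. The points $s_n$ are distinct, because the $\delta_{t_n}$ are pairwise linearly independent in $X^*$. The set $P=\{n:s_n\in\Omega\}$ is not empty, for otherwise $U$ would annihilate every element of $X$ vanishing on $\Delta$. Apply $U^*$ to the relation $\sum_n2^{-n}\delta_{t_n}=0$ in $X^*$ and take the component in the second summand. We find that
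$$
\nu=\sum_{n\in P}2^{-n}\theta_n\delta_{s_n}
$$
vanishes on $X$. Applying $(U^*)^{-1}$, so does $\sum_{n\in P}2^{-n}\delta_{t_n}$, and hence $P$ contains every $n$. Therefore $\nu=\theta\mu$ with $|\theta|=\|\nu\|=1$. Comparing the masses of the atoms, we get $s_n=t_n$ and $\theta_n=\theta$ for every $n$. By density, $U=\theta\,\Id$.
\end{proof}

Our last example shows that the jump can be delayed for any finite number of steps. We use S.~Bellenot's $J$-sum \cite{Bel-Jsum}, which develops a construction of James and Lindenstrauss \cite{Lind}. Let $(V_m)$ be an increasing sequence of reflexive subspaces with dense union in a Banach space $V$. For a sequence $x=(x_m)$ with $x_m\in V_m$, put
$$
\|x\|_J^2=\sup\Big\{\sum_{l=1}^{n-1}\|x_{m_l}-x_{m_{l+1}}\|^2+\|x_{m_n}\|^2\ :\ m_1<\dots<m_n\Big\},
$$
and let $J$ be the completion of the finitely supported sequences. Then the coordinate decomposition of $J$ is shrinking, $J^{**}$ is the space of all sequences with $\|x\|_J<\infty$, and $x\longmapsto\lim_mx_m$ maps $J^{**}$ onto $V$ with kernel $J$. We will remove the isometries of such a space by attaching a small simplex to its ball, in the spirit of \cite{Bel-trivial,Jarosz}.

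\begin{example}\label{ex:higher}
{\slshape For every $k\geq1$ there is a separable real Banach space $X$ such that $X,X^*,\dots,X^{(k)}$ have only trivial isometries, whereas $\iso(X^{(k+1)})$ contains a subgroup isomorphic to $\iso(\ell_2)$ for the norm topologies.}
\end{example}

\begin{proof}
Consider the real algebra $\mathfrak{A}=\ell_\infty(\N,L(\ell_2))$, with $L(\ell_2)$ embedded as the constant sequences. Let $P_N\in\mathfrak{A}$ be $0$ at the indices $n<N$ and $\Id$ at the other ones, and fix a rank-one orthogonal projection $r\in L(\ell_2)$. By a \emph{module} we mean a Banach space with a contractive unital representation of $\mathfrak{A}$. The dual of a module is a module under $(af)(v)=f(a^tv)$, where $a^t$ is the coordinatewise transpose. Call a module \emph{thin} if $rP_N\to0$ strongly on it. This property passes to submodules and quotients.

We claim that for every $j\geq0$ there is a module $V$ such that
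\begin{enumerate}
\item[(a)] $V$ is the closure of an increasing union of separable reflexive submodules $V_m$, with $P_NV_m=0$ for $N>m$;
\item[(b)] $V,V^*,\dots,V^{(j)}$ are separable, and $V^{(j+1)}$ is not thin.
\end{enumerate}
For $j=0$ and $j=1$ take $\ell_1(\ell_2)$ and $c_0(\ell_2)$, since $\ell_\infty(\ell_2)$ is not thin. Suppose that $V$ works for $j$, and let $J$ be the $J$-sum of the $V_m$ with the coordinatewise action. It satisfies (a), the spaces $J$ and $J^*$ are separable, and $J^{**}/J$ is isomorphic to $V$ as a module. Dualizing $i$ times, $J^{(i+2)}$ has a submodule which, together with the corresponding quotient, gives $J^{(i)}$ and $V^{(i)}$ in some order. Inductively, $J^{(i+2)}$ is separable for $i\leq j$. Also, $J^{(j+3)}$ is not thin. So $J$ works for $j+2$, and the claim follows.

Take $V$ for $j=k-1$. Choose a biorthogonal system $(x_n,x_n^*)_{n\geq1}$ in $V$ such that the $x_n$ span a dense subspace and $\|x_n\|=2^{-n}$. The set
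$$
C=\Big\{\sum_nt_nx_n\ :\ t_n\geq0,\ \sum_nt_n\leq1\Big\}\subset\tfrac12B_V
$$
is compact and convex, and its extreme points are $0$ and the $x_n$. Let $X=V\oplus\R e$ with unit ball
$$
B_X=\conv\big(B_V\cup(e+C)\cup-(e+C)\big).
$$
If a point of $V$ is written as a convex combination in which $e+C$ and $-(e+C)$ have weight $\beta$ each, then its norm in $V$ is at most $1-\beta$. It follows that $V$ keeps its norm and that
$$
\ext B_X=\ext B_V\cup\{\pm e\}\cup\{\pm(e+x_n)\ :\ n\geq1\}.
$$
The set $\ext B_V$ has no isolated points, because $\iso(\ell_2)$ contains a norm-continuous path from $\Id$ to $-\Id$. So the isolated points of $\ext B_X$ are the $\pm(e+x_n)$, and they accumulate only at $\pm e$. Hence, up to a sign, every $U\in\iso(X)$ fixes $e$. Then $U(e+x_n)$ is an isolated extreme point at distance $2^{-n}$ from $e$, so it equals $e+x_n$. Thus $U=\Id$.

By Lemma~\ref{lem:norming}, $e+x_n$ is strongly exposed by $v+te\longmapsto t+\eps x_n^*(v)$ for small $\eps>0$. So $X$ is se-generated. The spaces $X^{(i)}$ with $1\leq i\leq k-1$ are separable duals, so they are se-generated too. Proposition~\ref{prop:se}.a now shows that $X,\dots,X^{(k)}$ have only trivial isometries.

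For $g\in\iso(\ell_2)$, the element $g_N=\Id+(g-\Id)P_N$ of $\mathfrak{A}$ acts isometrically on $V$. By (a), $g_N\to\Id$ strongly on $V$, and so uniformly on $C$. Therefore the norm of $g_N\oplus\Id$ on $X$ tends to $1$. Taking adjoints, the same is true on $X^{(k+1)}=V^{(k+1)}\oplus\R$.

Let $Q$ be the pointwise $w^*$-limit of the operators $P_N$ on $V^{(k+1)}$ along a free ultrafilter. Since $\mathfrak{A}$ acts by $w^*$-continuous operators, $Q$ commutes with $L(\ell_2)$ and $P_NQ=Q$ for every $N$. Hence $Q^2=Q$. The operators
$$
U_g=\big(\Id+(g-\Id)Q\big)\oplus\Id\qquad\big(g\in\iso(\ell_2)\big)
$$
satisfy $U_gU_h=U_{gh}$. They are contractions on $X^{(k+1)}$, being pointwise $w^*$-limits of the $g_N\oplus\Id$. So they belong to $\iso(X^{(k+1)})$.

Finally, the sequence $\|rP_Nv\|$ is non-increasing for each $v\in V^{(k)}$, and $V^{(k)}$ is not thin. So there are $v\in V^{(k)}$ and norm-one $f_N\in V^{(k+1)}$ with $f_N(rP_Nv)\geq1$ for all $N$. A $w^*$-cluster point $f$ of $(P_Nf_N)$ satisfies $Qf=f$ and $f(rv)\geq1$, whence $rQ\neq0$. For non-zero $a\in L(\ell_2)$ we can write $r=a'aa''$ with $\|a'\|\,\|a''\|$ arbitrarily close to $1/\|a\|$. This gives, on $V^{(k+1)}$,
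$$
\|rQ\|\,\|a\|\leq\|aQ\|\leq\|a\|.
$$
As $U_g-U_h=(g-h)Q\oplus0$, the map $g\longmapsto U_g$ is an embedding for the norm topologies.
\end{proof}

In contrast with Corollary~\ref{cor:pairs}, Example~\ref{ex:higher} only prescribes a subgroup of the larger group. We do not know which pairs occur as $(\iso(X^*),\iso(X^{**}))$.

\end{document}
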